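\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Ch}{Ch}

\title{Efficient Graph Matching for Correlated Stochastic Block Models below Otter's Threshold}
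\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graph matching for two sparse stochastic block models with edge correlation $s$. For two balanced communities and logarithmic degrees, Chai and R\'acz gave a polynomial-time algorithm when $s^2$ exceeds Otter's constant $\alpha\approx0.338$, and they conjectured that this condition is necessary. We disprove the conjecture: it suffices that $s^2>\alpha_2\approx0.177$, where $1/\alpha_2$ is the growth rate of the number of two-colored trees. Our algorithm runs in time $O(n^{1+\eps})$ for any fixed $\eps>0$, and it recovers the matching exactly down to the information-theoretic threshold. It applies to general block models and to arbitrarily slowly diverging degrees. For $k$ communities with positive connection probabilities, the condition becomes $s^2>\alpha_k$, where $\alpha_k\le1/(ek)$. We show that these constants are sharp for low-degree polynomials: below them, no polynomial of degree $n^{c/\log\lambda}$, where $\lambda$ is the degree scale, strongly separates correlated from independent graphs, even given the community labels. As an application, for $s^2>\alpha_2$ we efficiently attain the threshold of Gaudio, R\'acz, and Sridhar for exact community recovery, including in the regime where exact matching is impossible.
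\end{abstract}

\section{Introduction}

In the \emph{graph matching} problem we observe two correlated networks and seek the hidden correspondence between their vertices. For sparse correlated Erd\H{o}s--R\'enyi graphs, the limit of efficient algorithms appears to be set by a tree-counting constant. Polynomial-time algorithms are known when the edge correlation $s$ satisfies $s^2>\alpha\approx0.338$, where $\alpha$ is Otter's constant~\cite{Otter,MWXY,GMS}, and low-degree polynomials fail when $s^2<\alpha$~\cite{DDL}.

It is natural to ask how community structure affects this picture. R\'acz and Sridhar~\cite{RS} found the information-theoretic threshold for exact matching of \emph{correlated stochastic block models (SBMs)} with two balanced communities. Chai and R\'acz~\cite{CR} attained it in polynomial time when $s^2>\alpha$, and conjectured that no efficient algorithm exists when $s^2<\alpha$. Chen, Ding, Gong, and Li~\cite{CDGL} cast doubt on this by showing that, at constant degree, correlation can be \emph{detected} slightly below Otter's threshold. They left matching, and the location of the threshold, open.

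We show that when the degrees diverge, the relevant constant is the one that counts \emph{colored} trees, with one color per community. Above this constant we match the graphs in almost linear time. Below it we prove a low-degree lower bound. We also obtain an efficient algorithm for exact community recovery in a regime left open in~\cite{GRS,CR}.

\subsection{Models and problems}

\textbf{Correlated SBMs.} Fix $k\ge1$, a probability vector $\bm p=(p_1,\dots,p_k)$ with positive entries, a nonzero symmetric matrix $Q\in[0,\infty)^{k\times k}$, and $s\in(0,1]$. We assume that the rows of $Q$ are distinct, and that the graph on $[k]$ joining $\beta$ and $\gamma$ whenever $Q_{\beta\gamma}>0$ is connected. Each vertex $i\in[n]$ receives an independent \emph{color} $\sigma_*(i)\sim\bm p$, which is its community label. Given the colors, the parent graph $G$ contains each pair $ij$ independently with probability $\lambda Q_{\sigma_*(i)\sigma_*(j)}/n$. The graphs $G_1$ and $G_2'$ keep each edge of $G$ with probability $s$, all choices being independent. Relabeling $G_2'$ by a uniformly random permutation $\pi_*$ gives $G_2$. We observe $(G_1,G_2)$ and know the parameters. Put
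\[
\mu_{\beta\gamma}=s\lambda Q_{\beta\gamma}p_\gamma,\qquad d_\beta=\sum_\gamma\mu_{\beta\gamma},\qquad d_*=\min_\beta d_\beta .
\]
Thus $d_\beta=\Theta(\lambda)$ is asymptotically the mean degree in $G_1$ of a vertex of color $\beta$. Except in Theorem~\ref{thm:lower}, we assume that
\begin{equation}\label{eq:lambda}
\lambda\to\infty\qquad\text{and}\qquad\log\lambda=o\Big(\frac{\log n}{\log\log n}\Big).
\end{equation}
The case $k=1$ is the correlated Erd\H{o}s--R\'enyi model. The setting of~\cite{RS,GRS,CR}, which we call the \emph{balanced model}, has $k=2$, $\bm p=(\frac12,\frac12)$, $\lambda=\log n$, $Q_{11}=Q_{22}=a$, and $Q_{12}=b$, for distinct constants $a,b>0$.

\textbf{Recovery.} \emph{Exact matching} means finding $\pi_*$ with high probability, and \emph{almost exact matching} means finding it on $n-o(n)$ vertices. \emph{Exact community recovery} means finding the partition defined by $\sigma_*$ with high probability.

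\textbf{Colored Otter constants.} A rooted tree with vertices colored by $[k]$ is \emph{admissible} if $Q_{\beta\gamma}>0$ whenever an edge joins colors $\beta$ and $\gamma$. Let $t_\beta(N)$ count the admissible trees with $N$ edges and root color $\beta$, up to isomorphisms preserving the root and the colors. If $Q_{\beta\gamma}>0$, then $t_\beta(N+1)\ge t_\gamma(N)$. Hence the radius of convergence of $\sum_Nt_\beta(N)z^N$ does not depend on $\beta$, and we denote it by $\alpha(Q)$. Every rooted tree has an admissible coloring and $t_\beta(N)\le(4k)^N$, so $1/(4k)\le\alpha(Q)\le\alpha$.

If all entries of $Q$ are positive, we write $\alpha_k=\alpha(Q)$. The series $F$ then satisfies
\[
F(z)=\exp\Big(k\sum_{j\ge1}\frac{z^jF(z^j)}{j}\Big).
\]
For $0<z<\alpha_k$ this gives $kz\le\log F(z)/F(z)\le1/e$, so $\alpha_k\le1/(ek)$. Numerically, $\alpha_1=\alpha\approx0.338$, $\alpha_2\approx0.177$, and $\alpha_3\approx0.120$. For $k=2$ the coefficients are $1,2,7,26,107,\dots$~\cite{OEIS}.

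\subsection{Main results: graph matching}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:lambda} and $s^2>\alpha(Q)$, and fix $\eps>0$. There is a randomized algorithm that, with high probability, stops in time $O(n^{1+\eps})$ and outputs a set $I\subseteq[n]$ and a map $\wh\pi:I\to[n]$ with the following properties.
\begin{enumerate}[(a)]
\item \textbf{(Almost exact matching)} $\wh\pi=\pi_*|_I$ and $|I|=n-o(n)$.
\item \textbf{(Exact matching)} If $\liminf_{n\to\infty}sd_*/\log n>1$, then $I=[n]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:balanced}
In the balanced model, almost exact matching is possible in time $O(n^{1+\eps})$ whenever $s^2>\alpha_2$. If also $s^2(a+b)/2>1$, then so is exact matching.
\end{corollary}

This lowers the required correlation from $s>0.582$ in~\cite{CR} to $s>0.421$, and it disproves the conjecture stated there. Theorem~\ref{thm:main} also addresses three further questions from~\cite{CR}, on the optimal running time, sparser graphs, and general block models.

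\textbf{Tightness.} Exact matching in the balanced model is impossible if $s^2(a+b)/2<1$~\cite{RS}. To discuss the condition $s^2>\alpha(Q)$, fix colorings $\sigma,\sigma'$ of $[n]$ with the same class sizes. Let $\PP_1$ be the law of $(G_1,G_2)$ given that the two graphs have colorings $\sigma$ and $\sigma'$, and let $\PP_0$ be the product of its two marginals.

\begin{theorem}\label{thm:lower}
Suppose that $s^2<\alpha(Q)$ and $2\le\lambda=n^{o(1)}$. There are constants $c,C>0$ such that, for all large $n$, all $\sigma,\sigma'$ as above, and every polynomial $f$ of degree at most $n^{c/\log\lambda}$ in the edge indicators of $G_1$ and $G_2$,
\[
|\EE_1f-\EE_0f|\le C\sqrt{\Var_0f}+Cn^{-1/8}\sqrt{\Var_1f}.
\]
\end{theorem}

A statistic \emph{strongly separates} $\PP_1$ and $\PP_0$ if the difference of its means is much larger than both standard deviations. Theorem~\ref{thm:lower} rules this out even for polynomials whose coefficients depend on the true colors. In the balanced model it applies up to degree $\exp(c\log n/\log\log n)$. On the other hand, an efficient algorithm for almost exact matching gives an efficient test with vanishing error (Section~\ref{sec:reduction}). In this sense $\alpha(Q)$ is the computational threshold.

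\textbf{Main challenge.} Colored tree counts use the color of every vertex of the tree. The colors must be estimated from the same graphs, so the errors depend on the edges. We do not analyze this dependence. Instead we count only trees of bounded size, and amplify the resulting weak test in a way that tolerates \emph{adversarial} errors in the colors. This also avoids the variance calculations for large trees in~\cite{MWXY,CR}.

\subsection{Application: community recovery}

Write $D_+=(\sqrt a-\sqrt b)^2/2$.

\begin{theorem}\label{thm:comm}
In the balanced model, suppose that $s^2>\alpha_2$ and
\begin{equation}\label{eq:GRS}
\big(1-(1-s)^2\big)D_+>1,\qquad s^2\,\frac{a+b}2+s(1-s)D_+>1 .
\end{equation}
Then exact community recovery is possible in time $O(n^{1+\eps})$, for every fixed $\eps>0$.
\end{theorem}

If either inequality in~\eqref{eq:GRS} is strictly reversed, no estimator achieves exact community recovery~\cite{RS,GRS}. The estimator of Gaudio, R\'acz, and Sridhar~\cite{GRS} succeeds under~\eqref{eq:GRS} but is not efficient. The efficient algorithm of~\cite{CR} needs both $s^2>\alpha$ and the exact matching condition $s^2(a+b)/2>1$.

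\subsection{Related work}

\paragraph{Graph matching.} For Erd\H{o}s--R\'enyi graphs, Otter's threshold was reached by Mao, Wu, Xu, and Yu~\cite{MWXY} using chandeliers, and by Ganassali, Massouli\'e, and Semerjian~\cite{GMS} using tests on Galton--Watson trees. Mao, Rudelson, and Tikhomirov~\cite{MRT} obtained running time $n^{2+o(1)}$ for $s$ near $1$. Cheng, Wang, and Ying~\cite{CWY1,CWY2} recently obtained $n^{2+o(1)}$ for all $s^2>\alpha$ and diverging, at most polylogarithmic, degrees. Theorem~\ref{thm:main} improves this even for $k=1$. For polynomially large degrees, Ding and Li~\cite{DL} handle any constant correlation.

For block models, Yang, Shin, and Chung~\cite{YSC} build vertex signatures from known community labels when $s$ is near $1$. The observation that labels enlarge the family of trees that can be counted is due to Chen, Ding, Gong, and Li~\cite{CDGL}. They prove detection for $s>\sqrt\alpha-\delta$, with a small constant $\delta$, in the supercritical two-community model of constant degree.

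Several of our tools have precedents. Our tree polynomials are a multi-type version of those in~\cite{GMS}. Strengthening a test by counting the pairs of children that pass it, and using disjoint branches to handle nearby vertices, go back to Ganassali, Lelarge, and Massouli\'e~\cite{GLM}; see also~\cite{GMS}. Certifying a matching by its minimum degree is the $k$-core method of~\cite{CKMP,GRS}, and our last step is percolation matching~\cite{YG,MWXY}. The proof of Theorem~\ref{thm:comm} follows the division into matched and unmatched vertices in~\cite{GRS}.

\paragraph{Computational lower bounds.} Ding, Du, and Li~\cite{DDL} proved low-degree hardness for Erd\H{o}s--R\'enyi graphs with $s^2<\alpha$, for degrees $D$ with $\log D=o(\min\{\log n/\log\lambda,\sqrt{\log n}\})$. Related bounds for block models of constant degree appear in~\cite{CDGL0,Li}. As in~\cite{DDL}, we must remove the contribution of dense subgraphs. They do so by conditioning. We use an explicit signed reweighting, in the spirit of the dual certificates of Sohn and Wein~\cite{SW}, which also removes the $\sqrt{\log n}$ restriction.

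\subsection{Discussion and future work}

\textbf{Hardness.} Theorem~\ref{thm:lower} concerns detection and a restricted class of statistics. It is evidence, not proof, that all efficient matching algorithms fail below $\alpha(Q)$. We do not treat the critical case $s^2=\alpha(Q)$.

\textbf{Other degrees.} Theorem~\ref{thm:main} holds however slowly $\lambda$ diverges. By a diagonal argument, for every $\delta>0$ and every sufficiently large constant $\lambda$, the algorithm correctly matches $(1-\delta)n$ vertices with probability at least $1-\delta$, for large $n$. The threshold at a given constant degree remains open. So does the range of degrees $\lambda=n^{o(1)}$ beyond~\eqref{eq:lambda}, where our neighborhoods are no longer trees.

\subsection{Organization}

Section~\ref{sec:overview} describes the algorithm and deduces Theorem~\ref{thm:main} from four intermediate theorems. After the preliminaries in Section~\ref{sec:prelim}, these are proved in Sections~\ref{sec:tree}--\ref{sec:complete}. Sections~\ref{sec:comm} and~\ref{sec:lower} prove Theorems~\ref{thm:comm} and~\ref{thm:lower}.

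\subsection{Notation}

Except in Section~\ref{sec:lower}, the analysis identifies $\pi_*$ with the identity, so a pair $(i,j)$ is \emph{true} if $i=j$. Our guarantees hold for every way of breaking ties, so this loses nothing. We write $G_\cap$ and $G_\cup$ for the intersection and union of $G_1$ and $G_2$, and $N_1(i),N_2(j)$ for neighborhoods in $G_1,G_2$. Other references to neighbors, distances, and induced balls $B(i,r)$ are to $G$ unless stated otherwise. A \emph{partial matching} is a set of pairs in $[n]^2$ with distinct first coordinates and distinct second coordinates. We set
\[
\bar Q=\max_{\beta,\gamma}Q_{\beta\gamma},\qquad\eta=\frac{sd_*}{40\lambda},\qquad m=\lceil10\eta\lambda\rceil,\qquad\Delta=C_0(\lambda+\log n),
\]
where $C_0$ is a large constant. Note that $\eta$ is a positive constant, and that~\eqref{eq:lambda} gives $\Delta^{O(\log\log n)}=n^{o(1)}$. Constants may depend on $k,\bm p,Q,s$, and $n$ is always large. Arithmetic operations have unit cost.

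\section{Proof overview and proof of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{Augmented trees}

We center our statistics by adding simulated children, called \emph{ghosts}, which are counted with a negative sign.

\begin{definition}
In an \emph{augmented tree} with law $\GW_\beta$, the root has color $\beta$. For each $\gamma$ it has $\Poi(\mu_{\beta\gamma})$ \emph{real} children and $\Poi(\mu_{\beta\gamma})$ \emph{ghost} children of color $\gamma$, each the root of a tree with law $\GW_\gamma$.

In a \emph{correlated pair} $(x,y)$ with law $\sP_\beta$, both roots have color $\beta$. For each $\gamma$ they share $\Poi(s\mu_{\beta\gamma})$ real children, each carrying a pair with law $\sP_\gamma$. Each root also has $\Poi((1-s)\mu_{\beta\gamma})$ private real children and $\Poi(\mu_{\beta\gamma})$ ghost children, each carrying a tree with law $\GW_\gamma$. All these choices are independent.
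\end{definition}

Both marginals of $\sP_\beta$ equal $\GW_\beta$. We write $x[u]$ for the subtree at a child $u$ of the root. The subtrees at the real children form a Poisson process with intensity $\nu_\beta=\sum_\gamma\mu_{\beta\gamma}\GW_\gamma$, and so do those at the ghost children.

\begin{theorem}\label{thm:tree}
If $s^2>\alpha(Q)$, there is a test $h(x,y)\in\{0,1\}$ that reads $x$ and $y$ to depth $R_0=O(\log\log\lambda)$ and satisfies
\[
\sP_\beta(h=1)\ge\tfrac34,\qquad(\GW_\beta\otimes\GW_\gamma)(h=1)\le\lambda^{-2}\qquad\text{for all }\beta,\gamma.
\]
It can be evaluated in time $\Delta^{O(R_0)}$ if every vertex has at most $2\Delta$ children.
\end{theorem}

\subsection{Algorithm overview}

\textbf{A local test.} For each vertex of $G_1$ and each color $\beta$, sample and store an independent family of ghost children for a vertex of color $\beta$, to depth $R_0$. Do the same for $G_2$, independently. Given a coloring $\wh\sigma_1$ of $G_1$, let $x_i$ be the tree of non-backtracking walks in $G_1$ from $i$. Each walk receives the color of its endpoint and the ghost family stored at that endpoint for that color. For $u\in N_1(i)$, write $x_{i\to u}=x_i[u]$. Define $y_j$ and $y_{j\to v}$ in the same way from $G_2$ and a coloring $\wh\sigma_2$.

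For an integer $q$, put $\cT_0^q=h$. Let $\cT_{\ell+1}^q$ accept $(x,y)$ if the root of $x$ has distinct real children $u_1,\dots,u_q$, and the root of $y$ has distinct real children $v_1,\dots,v_q$, such that $\cT_\ell^q$ accepts every $(x[u_t],y[v_t])$. With $L=\lceil\log\log n\rceil$, define
\[
\Gamma=\{(i,j):\cT_{L+1}^m\text{ accepts }(x_i,y_j)\}.
\]

\begin{definition}
The set $\Gamma$ is \emph{reliable outside} $\cE\subseteq[n]$ if:
\begin{enumerate}
\item[(R1)] for $i,j\notin\cE$, we have $(i,j)\in\Gamma$ if and only if $i=j$;
\item[(R2)] every $i\notin\cE$ has at least $2m$ neighbors in $G_\cap$, has fewer than $\eta\lambda$ neighbors in $\cE$, and lies on no $4$-cycle of $G$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:local}
Suppose that $s^2>\alpha(Q)$, and fix $c>0$. With high probability, the following holds simultaneously for all colorings $\wh\sigma_1,\wh\sigma_2$ that each differ from $\sigma_*$ on at most $ne^{-c\lambda}$ vertices. The set $\Gamma$ is reliable outside a set of size $o(n)$, and membership in $\Gamma$ can be decided in time $n^{o(1)}$.
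\end{theorem}

\textbf{Almost exact matching.} Testing all pairs would take quadratic time. Instead we find a single true pair and explore outward from it.

\begin{theorem}\label{thm:search}
With high probability the graphs have the following property. If $\Gamma$ is reliable outside a set of size $o(n)$, then with probability $1-o(1)$ Algorithm~\ref{alg:search} in Section~\ref{sec:search} returns a partial matching containing $n-o(n)$ true pairs, using $n^{1+o(1)}$ time and membership queries.
\end{theorem}

\textbf{Exact matching.} Given a partial matching $\pi$, a \emph{witness} for $(i,j)$ is a pair in $\pi\cap(N_1(i)\times N_2(j))$. The \emph{core} of $\pi$ is obtained by repeatedly deleting pairs with fewer than $20$ witnesses. The \emph{completion} of $\pi$ is obtained by repeatedly adding a pair of unmatched vertices with at least $3$ witnesses.

\begin{theorem}\label{thm:complete}
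With high probability, cores and completions can be computed in time $n^{1+o(1)}$, and the following hold for every partial matching $\pi$.
\begin{enumerate}[(a)]
\item The core of $\pi$ contains only true pairs. If $\pi$ contains $n-o(n)$ true pairs, so does its core.
\item If $\pi$ consists of at least $n/2$ true pairs, then its completion is $\pi_*|_I$ for a set $I$ of size $n-o(n)$. Every vertex outside $I$ has at most two $G_\cap$-neighbors in $I$.
\item In (b), $I=[n]$ if $\liminf sd_*/\log n>1$.
\end{enumerate}
\end{theorem}

\subsection{Putting things together: proof of Theorem~\ref{thm:main}}

\begin{algorithm}[ht]
\caption{Graph matching for correlated SBMs}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $k!$ candidate colorings of each graph by Lemma~\ref{lem:labels}, and sample the ghosts.
\STATE For each of the $(k!)^2$ pairs of colorings, run Algorithm~\ref{alg:search} with the corresponding $\Gamma$ and take the core of its output. Interleave these runs, and stop when some core has at least $n/2$ pairs.
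\STATE Return the completion of that core.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. By Lemma~\ref{lem:labels}, with high probability one pair of colorings satisfies the hypothesis of Theorem~\ref{thm:local}. By Theorems~\ref{thm:local}, \ref{thm:search}, and~\ref{thm:complete}(a), the corresponding run produces a core with at least $n/2$ pairs in time $n^{1+o(1)}$. Whichever run stops step~2, its core contains only true pairs. Parts (b) and (c) of Theorem~\ref{thm:complete} finish the proof.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tail bounds}

Let $X$ be Poisson, or a sum of independent Bernoulli variables, with mean $M$. We use Bernstein's inequality and the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\PP(X\ge t)\le(eM/t)^t\quad(t>0),\qquad\PP(X\le\xi M)\le e^{-M(1-\xi+\xi\log\xi)}\quad(0<\xi<1).
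\end{equation}
We also use the following facts about a Poisson process with finite intensity $\nu$; see~\cite{LP}. The expected sum of a function over $j$-tuples of distinct points is its integral against $\nu^{\otimes j}$ (Mecke's formula). Consequently $\EE\prod_\omega(1+g(\omega))=e^{\nu(g)}$, where $\nu(g)=\int g\,d\nu$. Finally, the $r$th cumulant of $\sum_\omega g(\omega)$ is $\nu(g^r)$.

\subsection{Nice events}

Given the colors, $G$ is stochastically dominated by $G(n,\bar Q\lambda/n)$.

\begin{lemma}\label{lem:nice}
Let $1\le r=O(\log\log n)$. With high probability:
\begin{enumerate}[(a)]
\item the maximum degree is at most $\Delta$, and no two vertices have three common neighbors;
\item all but $o(n)$ vertices have at least $2m$ neighbors in $G_\cap$;
\item $B(i,r)$ is a tree for all but $o(n)$ vertices $i$, and $\sum_i|B(i,r)|^2\le n\lambda^{3r}$.
\end{enumerate}
\end{lemma}

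\begin{proof}
Part (a) follows from~\eqref{eq:chernoff} and $n^5(\bar Q\lambda/n)^6\to0$. A vertex of color $\beta$ has $G_\cap$-degree $\Bin(n-1,sd_\beta/n)$, and $sd_\beta\ge40\eta\lambda$. This gives (b) by Markov's inequality.

If $B(i,r)$ is not a tree, then $i$ lies in a subgraph with at most $2r+1$ edges consisting of a cycle and a possibly empty path from $i$ to it. This has probability at most $(C\lambda)^{O(r)}/n=o(1)$. Finally, $|B(i,r)|$ is dominated by the size of generations $0,\dots,r$ of a branching process with offspring law $\Bin(n,\bar Q\lambda/n)$. Hence $\EE|B(i,r)|^2=O((\bar Q\lambda)^{2r})$, and Markov's inequality gives (c).
\end{proof}

\begin{lemma}[Expansion]\label{lem:exp}
For every constant $\zeta>0$ there is $\kappa=\kappa(\zeta)\in(0,\zeta/4]$ such that the following hold with high probability.
\begin{enumerate}[(a)]
\item If $\emptyset\ne S\subseteq T$ and every vertex of $S$ has at least $\zeta\lambda$ neighbors in $T$, then $|T|>\kappa\min\{n,\lambda|S|\}$.
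\item Every set $S$ with $|S|\le\kappa n/2$ has a superset $\bar S$ with $|\bar S|\le2|S|$ such that every vertex outside $\bar S$ has fewer than $\zeta\lambda$ neighbors in $\bar S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S,T$ violate (a), and put $t=|T|$. Among the at most $|S|t$ pairs in $T$ that meet $S$, at least $\zeta\lambda|S|/2\ge\zeta t/(2\kappa)\ge2t$ are edges. With $C=2e\bar Q/\zeta$ and $\kappa<1/C$, this has probability at most $(Ct/n)^{\zeta\lambda|S|/2}\le(Ct/n)^{2t}$ by~\eqref{eq:chernoff}. There are at most $(2en/t)^t$ choices of $(S,T)$, and $\sum_{1\le t\le\kappa n}(2eC^2t/n)^t=o(1)$ for small $\kappa$.

For (b), assume $S\neq\emptyset$, and repeatedly add a vertex with at least $\zeta\lambda$ neighbors in the current set. If the process reached a set $T$ of size $2|S|$, then $T\setminus S$ and $T$ would violate (a).
\end{proof}

\begin{lemma}[Spreading]\label{lem:spread}
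With high probability the following holds. Suppose that $J_0\subseteq\dots\subseteq J_k$ and $|J_0|\ge kn\lambda^{-1/3}$, and that for each $t<k$ at most $2n$ edges of $G_\cap$ join $J_t$ to $[n]\setminus J_{t+1}$. Then $|J_k|\ge n-kn\lambda^{-1/3}$.
\end{lemma}

\begin{proof}
Call a set large if it has at least $n\lambda^{-1/3}$ vertices. Condition on color classes $V_\beta$ of linear size. If $Q_{\beta\gamma}>0$, then two disjoint large subsets of $V_\beta$ and $V_\gamma$ are joined by $\Omega(\lambda^{1/3}n)$ edges of $G_\cap$ in expectation. By~\eqref{eq:chernoff} and a union bound over $O(4^n)$ choices, with high probability all such pairs of sets are joined by more than $2n$ edges.

Thus, if $J_t\cap V_\beta$ is large and $Q_{\beta\gamma}>0$, then $V_\gamma\setminus J_{t+1}$ is not large, and so $J_{t+1}\cap V_\gamma$ is large. Some $J_0\cap V_\beta$ is large, and every color can be reached from $\beta$ by a walk of length between $1$ and $k$ along positive entries of $Q$. Hence no $V_\gamma\setminus J_k$ is large.
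\end{proof}

\subsection{Comparison with trees}

Let $\mathsf T_r$ be the Galton--Watson tree, cut at depth $r$, whose root has a color drawn from $\bm p$ and in which a vertex of color $\beta$ has $\Poi(\lambda Q_{\beta\gamma}p_\gamma)$ children of color $\gamma$.

\begin{lemma}\label{lem:gw}
Fix distinct vertices $u_1,u_2$ and delete at most two other vertices from $G$. Let $T_1,T_2$ be colored rooted trees, each with depth at most $r$ and at most $n^{1/5}$ vertices. The probability that the balls of radius $r$ around $u_1,u_2$ are disjoint and isomorphic to $T_1,T_2$ is at most $(1+o(1))\PP(\mathsf T_r\cong T_1)\PP(\mathsf T_r\cong T_2)$, uniformly in $T_1,T_2$. The analogous bound holds for a single ball.
\end{lemma}

\begin{proof}
For a tree $T$ with root color $\beta_0$, let $X(T)$ be the sum of $d_\beta/s$ over its vertices at depth less than $r$, where $\beta$ is the color of the vertex. Then
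\[
\PP(\mathsf T_r\cong T)=\frac{p_{\beta_0}e^{-X(T)}}{\aut(T)}\prod_{\text{edges }\beta\to\gamma}\lambda Q_{\beta\gamma}p_\gamma .
\]
There are at most $n^{|T|-1}/\aut(T)$ ways to place $T$ at a given root. Requiring the correct colors and the presence of the edges therefore yields at most this expression without the factor $e^{-X(T)}$. In addition, no remaining vertex may be adjacent to a vertex of depth less than $r$ in either tree. These events are independent over the remaining vertices. With $M=|T_1|+|T_2|$ and $X=X(T_1)+X(T_2)=O(M\lambda)$, their joint probability is at most
\[
\big(1-X/n+O(M^2\lambda^2/n^2)\big)^{n-M-2}\le(1+o(1))e^{-X}.\qedhere
\]
\end{proof}

Subsampling a parent tree twice and adding ghosts produces $\sP_\beta$, where $\beta$ is the root color. Subsampling two independent parent trees once each, and adding ghosts, produces independent augmented trees. These operations use independent randomness, so Lemma~\ref{lem:gw} transfers upper bounds on probabilities from the tree models to the graphs with their true colors.

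\subsection{Community recovery}

We use the following result of Abbe and Sandon~\cite[Section~2.2, Corollary~2]{AS}. Suppose that $k\geq 2$ and $Q$ has distinct rows. For every sufficiently large constant $\delta$, there is an algorithm for the SBM with prior $\bm p$ and edge probabilities $\delta Q/n$ that runs in time $O(n^{1+O(1/\log\delta)})$. With high probability it mislabels at most a fraction $e^{-\Omega(\delta)}$ of the vertices, up to a permutation of the colors.

\begin{lemma}\label{lem:labels}
For every $\eps>0$ there are $c>0$ and an algorithm that, with high probability, computes from $G_1$ in time $O(n^{1+\eps})$ a list of $k!$ colorings, one of which differs from $\sigma_*$ on at most $ne^{-c\lambda}$ vertices. The same holds for $G_2$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Otherwise, let $F$ keep each edge of $G_1$ with probability $\delta/(s\lambda)$, and apply the cited algorithm to $F$. For each of the $k!$ permutations $\tilde\sigma$ of its output, proceed as follows. Let $X_\gamma(v)$ count the neighbors of $v$ in $G_1\setminus F$ with $\tilde\sigma$-color $\gamma$. Give $v$ the color $\beta$ for which $(\mu_{\beta\gamma})_\gamma$ is closest to $(X_\gamma(v))_\gamma$ in $\ell_\infty$.

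The vectors $(\mu_{\beta\gamma})_\gamma$ are at mutual distance at least $4c_0\lambda$ for some $c_0>0$. Condition on $\sigma_*$, on $F$, and on the output, and consider the best permutation. We may assume that the classes have sizes $(1+o(1))np_\gamma$ and that $F$ has maximum degree $o(n)$. Pairs outside $F$ with colors $\beta,\gamma$ are edges of $G_1$ independently, with probability $(1+o(1))s\lambda Q_{\beta\gamma}/n$. Hence, for large $\delta$, we have $|\EE X_\gamma(v)-\mu_{\sigma_*(v)\gamma}|<c_0\lambda$ for all $v$ and $\gamma$. By Bernstein's inequality, each vertex is mislabeled with probability at most $e^{-2c\lambda}$ for some $c>0$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}: a test on colored trees}\label{sec:tree}

\subsection{Colored tree polynomials}

We define a function $f_T(x)$ for each admissible tree $T$ and each tree $x$ with the same root color, by induction on the number $e(T)$ of edges. Let the root color be $\beta$. For each admissible $\tau$ whose root color $\gamma$ satisfies $Q_{\beta\gamma}>0$, introduce a formal variable $z_\tau$. Put $g_\tau(x')=\mu_{\beta\gamma}^{-1/2}f_\tau(x')$ if $x'$ has root color $\gamma$, and $g_\tau(x')=0$ otherwise. Set
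\[
\Psi_x(z)=\exp\Big(-\sum_\tau z_\tau\nu_\beta(g_\tau)\Big)\prod_{u\text{ real child}}\Big(1+\sum_\tau z_\tau g_\tau(x[u])\Big).
\]
If the root of $T$ has $n_\tau$ child subtrees isomorphic to $\tau$, let $f_T(x)$ be $\prod_\tau\sqrt{n_\tau!}$ times the coefficient of $\prod_\tau z_\tau^{n_\tau}$ in $\Psi_x$. This coefficient involves only trees smaller than $T$. For a single vertex $T$ we get $f_T=1$.

\begin{lemma}\label{lem:poly}
For admissible $T,T'$ with root color $\beta$,
\[
\EE_{\GW_\beta}[f_Tf_{T'}]=\one_{T=T'},\qquad\EE_{\sP_\beta}[f_T(x)f_{T'}(y)]=s^{e(T)}\one_{T=T'}.
\]
For fixed $T$, every moment of $f_T$ is bounded uniformly in $\lambda\ge1$.
\end{lemma}

\begin{proof}
We use induction on the number of edges, starting with the moments. The coefficient of $z_{\tau_1}\cdots z_{\tau_j}$ in $\log\Psi_x$ is a constant multiple of
\[
Y=\sum_u\prod_{l=1}^jg_{\tau_l}(x[u])-\one_{j=1}\,\nu_\beta(g_{\tau_1}).
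\]
The $r$th cumulant of $Y$ is zero if $j=r=1$. Otherwise it equals $\nu_\beta((\prod_lg_{\tau_l})^r)$, which is $O(\lambda^{1-jr/2})=O(1)$ by induction and H\"older's inequality. Since $f_T$ is a fixed polynomial in finitely many such variables, its moments are bounded.

Under $\sP_\beta$, the shared and private real children together form one Poisson process. Apply the identity $\EE\prod(1+g)=e^{\nu(g)}$ to it, coefficient by coefficient. The linear terms cancel against the exponential factors in $\Psi_x$ and $\Psi_y$, and only shared children contribute to the bilinear term. For $\tau,\tau'$ with root color $\gamma$, this contribution is $s\mu_{\beta\gamma}\,\EE_{\sP_\gamma}[g_\tau(x)g_{\tau'}(y)]=s^{e(\tau)+1}\one_{\tau=\tau'}$, by induction. Therefore
\[
\EE_{\sP_\beta}[\Psi_x(z)\Psi_y(z')]=\exp\Big(\sum_\tau s^{e(\tau)+1}z_\tau z'_\tau\Big).
\]
Comparing coefficients and using $e(T)=\sum_\tau n_\tau(e(\tau)+1)$ gives the second identity. The same calculation with $x=y$ gives the first.
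\end{proof}

In particular, $\nu_\beta(g_\tau)$ is $\sqrt{\mu_{\beta\gamma}}$ if $\tau$ is a single vertex of color $\gamma$, and is zero otherwise. So $f_T$ is explicit, and it can be evaluated in time $\Delta^{O(1)}$ for fixed $T$.

For a function $\varphi(x,y)$, write $\eps(\varphi)=\max_{\beta,\gamma}\EE_{\GW_\beta\otimes\GW_\gamma}\varphi^2$. Let $\eps_0>0$ be a constant to be chosen. Since $s^2>\alpha(Q)$, for each $\beta$ there is a constant $N_\beta$ with $t_\beta(N_\beta)s^{2N_\beta}\ge1/\eps_0$. This is the only use of the assumption on $s$. If both roots have color $\beta$, define
\[
h_0(x,y)=\frac1{t_\beta(N_\beta)s^{N_\beta}}\sum_{T}f_T(x)f_T(y),
\]
summing over the admissible trees with root color $\beta$ and $N_\beta$ edges. If the root colors differ, put $h_0=0$. Lemma~\ref{lem:poly} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:h0}
\eps(h_0)\le\eps_0,\qquad\EE_{\sP_\beta}h_0=1,\qquad\EE_{\sP_\beta}h_0^2=O(1).
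\end{equation}

\subsection{Amplification}

Give real children the sign $\xi=+1$ and ghost children the sign $\xi=-1$. For a function $\varphi$, put
\[
Z(x,y)=\sum_{u,v}\xi_u\xi_v\,\varphi(x[u],y[v]),
\]
where $u$ and $v$ range over all children of the two roots. Let $\varphi^+(x,y)=1$ if the roots have a common color $\beta$ and $Z\ge sd_\beta/2$, and let $\varphi^+(x,y)=0$ otherwise.

\begin{lemma}\label{lem:amp}
There is a constant $C_1\ge1$, independent of $\varphi$, such that the following hold with $\eps=\eps(\varphi)$.
\begin{enumerate}[(a)]
\item $\eps(\varphi^+)\le16\eps/s^2$.
\item If $\varphi$ takes values in $\{0,1\}$, then $\eps(\varphi^+)\le C_1(\eps^2+\eps/\lambda)$.
\item If $\EE_{\sP_\gamma}\varphi\ge\frac34$ and $\EE_{\sP_\gamma}\varphi^2\le M$ for all $\gamma$, then $\sP_\beta(\varphi^+=0)\le512\eps/s^2+64M/(sd_\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let both roots have color $\beta$, and write $d=d_\beta$. Suppose first that $x$ and $y$ are independent. The child subtrees of each root form a Poisson process of total mass $2d$. Given these subtrees, the signs are independent and uniform. Hence $\EE Z^2\le(2d)^2\eps$, and Markov's inequality gives (a).

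For (b), a term $\prod_{l=1}^4\varphi(x[u_l],y[v_l])$ of $Z^4$ survives averaging over the signs only if every child appears an even number of times. There are nine patterns with two distinct $u$'s and two distinct $v$'s. In each, some two factors differ in both $u$ and $v$. Bounding the other factors by $1$, Mecke's formula bounds the contribution of the pattern by $(2d)^4\eps^2$. The other seven patterns involve at most three children, and each contributes at most $(2d)^3\eps$. Dividing by $(sd/2)^4$ proves (b).

For (c), view all children of both roots as one Poisson process with intensity $\nu$, in which a shared child is a single point. For points $\omega,\omega'$, let $\Phi(\omega,\omega')$ be the term of $Z$ that uses $\omega$ in $x$ and $\omega'$ in $y$, or zero if there is no such term. Then
\[
Z=Z_1+Z_2,\qquad Z_1=\sum_\omega\Phi(\omega,\omega),\qquad Z_2=\sum_{\omega\ne\omega'}\Phi(\omega,\omega').
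\]
Only shared children contribute to $Z_1$, so $\EE Z_1\ge\frac34sd$ and $\Var Z_1\le sdM$. Real and ghost children have equal intensities, so the integral of $\Phi$ in either variable vanishes. In Mecke's formula for $\EE Z_2^2$, only the terms in which both points are repeated remain. Thus $\EE Z_2^2\le2\int\Phi^2d\nu^{\otimes2}\le8d^2\eps$. If $Z<sd/2$, then $|Z_1-\EE Z_1|\geq sd/8$ or $|Z_2|\ge sd/8$. Chebyshev's inequality gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $\eps_*=\min\{s^2/4096,1/(2eC_1)\}$ and $\eps_0=s^2\eps_*/16$, and define $h_{t+1}=h_t^+$. By~\eqref{eq:h0} and Lemma~\ref{lem:amp}(a), $\eps(h_1)\le\eps_*$. Let $\delta_t=2C_1\eps(h_t)$, so that $\delta_1\le1/e$. For $t\ge1$ and large $\lambda$, Lemma~\ref{lem:amp}(b) gives
\[
\delta_{t+1}\le\frac{\delta_t^2}2+\frac{C_1\delta_t}\lambda\le\delta_t\max\{\delta_t,\lambda^{-1/2}\}.
\]
Thus $\delta_t$ is nonincreasing. It is at most $\lambda^{-1/2}$ after $\lceil\log_2\log\lambda\rceil$ steps, and at most $\lambda^{-2}$ after three more. Since $\eps(h_t)\le\eps_*$ for all $t\ge0$, Lemma~\ref{lem:amp}(c) shows inductively that $\sP_\beta(h_t=1)\ge\frac78-o(1)\ge\frac34$ for $t\ge1$.

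Take $h=h_{L_0}$ with $L_0=\lceil\log_2\log\lambda\rceil+4$, and $R_0=L_0+\max_\beta N_\beta$. Each evaluation of $h_{t+1}$ uses at most $(2\Delta)^2$ evaluations of $h_t$, which gives the running time.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}: a robust local test}\label{sec:local}

Put $m'=\lceil m/2\rceil$ and $R=R_0+L=O(\log\log n)$. We compare the actual tests, which use threshold $m$ and estimated colors, with \emph{oracle tests}, which use threshold $m'$ and the true colors. We work on the events of Lemma~\ref{lem:nice} for $r=R_0+1$ and $r=3R+3$, and of Lemma~\ref{lem:exp} for $\zeta=\eta$. In particular, all balls of radius $O(R)$ have $n^{o(1)}$ vertices.

\begin{lemma}\label{lem:nospurious}
With high probability there are no distinct vertices $i,j,u,v$ with $u\in N_1(i)$ and $v\in N_2(j)$ for which both of the following hold. The balls of radius $R$ around $u$ and $v$ in $G-\{i,j\}$ are disjoint trees with at most $n^{1/5}$ vertices each. The oracle test $\cT_L^{m'}$ accepts the augmented trees obtained from these balls in $G_1$ and $G_2$, respectively.
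\end{lemma}

\begin{proof}
Let $\eps_\ell=\eps(\cT_\ell^{m'})$, so $\eps_0\le\lambda^{-2}$ by Theorem~\ref{thm:tree}. (The constant $\eps_0$ of Section~\ref{sec:tree} is no longer needed.) Mecke's formula bounds the expected number of sets of $m'$ disjoint accepted pairs of children. If $\eps_\ell\le\lambda^{-2}$, it gives
\[
\eps_{\ell+1}\le\frac{(\max_\beta d_\beta^2\cdot\eps_\ell)^{m'}}{m'!}\le(C\lambda\eps_\ell)^{m'}\le\eps_\ell^{m'/3}\le\eps_\ell^3 .
\]
Hence $\eps_L\le\lambda^{-2\cdot3^L}\le n^{-3}$.

Now fix $i,j,u,v$. By Lemma~\ref{lem:gw}, the two conditions hold with probability at most $(1+o(1))n^{-3}$. Given the colors, the ghosts, and all edges avoiding $i$ and $j$, both $iu$ and $jv$ are present with probability at most $(\bar Q\lambda/n)^2$. The union bound is $O(\lambda^2/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\textbf{The exceptional set.} Let $\cE_0$ consist of the vertices $i$ satisfying at least one of the following:
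\begin{enumerate}[(i)]
\item $B(i,3R+3)$ is not a tree;
\item $B(i,R_0+1)$ contains a vertex mislabeled by $\wh\sigma_1$ or $\wh\sigma_2$;
\item fewer than $2m$ of the $G_\cap$-neighbors $u$ of $i$ satisfy $h(x_{i\to u},y_{i\to u})=1$ with the true colors.
\end{enumerate}
There are $o(n)$ vertices of type (i). By the Cauchy--Schwarz inequality and Lemma~\ref{lem:nice}(c), the number of type (ii) is at most
\[
\big(2ne^{-c\lambda}\cdot n\lambda^{3(R_0+1)}\big)^{1/2}=o(n),
\]
because $R_0=O(\log\log\lambda)$. This bound holds wherever the errors lie.

Under $\sP_\beta$, the number of shared children accepted by $h$ is Poisson with mean at least $\frac34sd_\beta\ge30\eta\lambda$. It is therefore below $2m$ with probability $o(1)$. By Lemma~\ref{lem:gw} and Markov's inequality, with high probability there are $o(n)$ vertices of type (iii).

Let $\cE$ be the superset of $\cE_0$ given by Lemma~\ref{lem:exp}(b). Then $|\cE|=o(n)$ and (R2) holds. In particular, every vertex outside $\cE$ has fewer than $m/10$ neighbors in $\cE$. To prove (R1), say that a tree is \emph{based at} $u$ if it is $x_u$, $y_u$, or of the form $x_{i\to u}$ or $y_{i\to u}$.

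\textbf{True pairs.} We claim that for $\ell\ge1$ and $u\notin\cE$, the actual test $\cT_\ell^m$ accepts every pair $(x,y)$ of trees from $G_1$ and $G_2$ based at $u$. For $\ell=1$, the failure of (ii) and (iii) provides at least $2m-2$ common children accepted by $h$. For the inductive step, there are at least $2m-2-m/10\ge m$ common children outside $\cE$, and each is accepted at the previous level. Hence $(i,i)\in\Gamma$ for $i\notin\cE$.

\textbf{False pairs.} We claim that if $u,v\notin\cE$ and the actual test $\cT_\ell^m$ accepts trees based at $u$ and $v$, then the oracle test $\cT_\ell^{m'}$ accepts the corresponding trees with true colors. For $\ell=0$ the two tests read the same data, since (ii) fails. For the inductive step, take $m$ disjoint accepted pairs of children and discard those meeting $\cE$. At least $4m/5\ge m'$ pairs remain, and the oracle test accepts them by induction.

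Suppose now that $i\ne j$ lie outside $\cE$ and $(i,j)\in\Gamma$. The same argument gives $4m/5$ disjoint pairs $(u,v)\in N_1(i)\times N_2(j)$ for which the oracle test $\cT_L^{m'}$ accepts $(x_{i\to u},y_{j\to v})$.

If $i$ and $j$ are at distance greater than $2R+2$, then $B(i,R+1)$ and $B(j,R+1)$ are disjoint trees, and we choose any of these pairs. Otherwise both balls lie in the tree $B(i,3R+3)$. At most two of the pairs have $u$ or $v$ on the path from $i$ to $j$, and we choose another one. In both cases, the branch of depth $R$ at $u$ away from $i$ and the branch of depth $R$ at $v$ away from $j$ are disjoint trees avoiding $i$ and $j$. This contradicts Lemma~\ref{lem:nospurious}, and (R1) follows.

\textbf{Running time.} The expected number of ghost vertices is at most $n(C\lambda)^{R_0}=n^{1+o(1)}$. By~\eqref{eq:chernoff}, with high probability all real and ghost families have size at most $\Delta$. One evaluation of $\cT_{\ell+1}^m$ requires at most $\Delta^2$ evaluations of $\cT_\ell^m$ and one bipartite matching computation. The total time per pair is $\Delta^{O(R)}=n^{o(1)}$.
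\end{proof}

\section{Proof of Theorem~\ref{thm:search}: almost exact matching in almost linear time}\label{sec:search}

For a pair $(i,j)$, let $\Ch(i,j)$ be a partial matching of size exactly $m$ inside $\Gamma\cap(N_1(i)\times N_2(j))$, chosen by a fixed rule. If there is none, let $\Ch(i,j)=\emptyset$. We call its elements the children of $(i,j)$. Define
\[
\cA_0=\Gamma,\qquad\cA_{t+1}=\{(i,j)\in\Gamma:|\Ch(i,j)\cap\cA_t|\ge m/2\}.
\]
By induction these sets decrease, and membership in $\cA_t$ can be decided at cost $m^tn^{o(1)}$. Let $\kappa=\kappa(\eta)$ be as in Lemma~\ref{lem:exp}, and put $r=\lceil\log n/\log(\kappa\lambda)\rceil$. Since $m/(\kappa\lambda)$ is bounded and $r=o(\log n)$,
\begin{equation}\label{eq:growth}
\big(m/(\kappa\lambda)\big)^r=n^{o(1)},\qquad m^r=n^{1+o(1)}.
\end{equation}

\begin{algorithm}[ht]
\caption{Search from a single pair}\label{alg:search}
\begin{algorithmic}[1]
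\STATE Choose $i_0\in[n]$ uniformly at random, and compute $S_0=\{j:(i_0,j)\in\Gamma\}$.
\STATE For $t=1,\dots,r$, compute $S_t=\{j\in S_{t-1}:(i_0,j)\in\cA_t\}$. Choose $j_0\in S_r$, and fail if there is none.
\STATE Let $\mathcal C$ consist of $(i_0,j_0)$ and its descendants under $\Ch$ within $r$ generations.
\STATE Repeat $k$ times: add to $\mathcal C$ the set $N_1(i)\times N_2(j)$ for every pair $(i,j)$ currently in $\mathcal C$.
\STATE Return a maximal partial matching in $\mathcal C\cap\Gamma$, found greedily.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Work on the events of Lemmas~\ref{lem:nice}--\ref{lem:spread}, and let $\Gamma$ be reliable outside $\cE$, where $|\cE|=o(n)$. With probability $1-o(1)$ we have $i_0\notin\cE$.

If $i\notin\cE$, then (R1) and (R2) show that $|\Ch(i,i)|=m$, and that at most $m/5$ of these pairs meet $\cE$. Therefore
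\begin{equation}\label{eq:children}
\Ch(i,i)\text{ contains at least }4m/5\text{ pairs }(u,u)\text{ with }u\notin\cE .
\end{equation}
By induction, $(i,i)\in\cA_t$ for all $t$.

\textbf{Finding a true pair.} Put $\cE^{(0)}=\cE$, and let $\cE^{(t+1)}$ consist of the vertices of $\cE^{(t)}$ with at least $\eta\lambda$ neighbors in $\cE^{(t)}$. Lemma~\ref{lem:exp}(a) gives $|\cE^{(t)}|\le|\cE|(\kappa\lambda)^{-t}$, so $\cE^{(r)}=\emptyset$.

We claim that if $i\notin\cE$, $j\ne i$, and $(i,j)\in\cA_t$, then $j\in\cE^{(t)}$. For $t=0$ this is (R1). Suppose that $(i,j)\in\cA_{t+1}$. Then $j\in\cE^{(t)}$ by induction, and at least $m/2$ children $(u,v)$ of $(i,j)$ lie in $\cA_t$. Fewer than $m/10$ of them have $u\in\cE$. At most one has $u=v$, because $i$ lies on no $4$-cycle. By induction the rest have $v\in\cE^{(t)}$, and there are at least $2m/5-1\ge\eta\lambda$ of them. So $j\in\cE^{(t+1)}$, proving the claim.

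It follows that $i_0\in S_t\subseteq\{i_0\}\cup\cE^{(t)}$, and hence $j_0=i_0$. By~\eqref{eq:growth}, steps 1 and 2 cost at most
\[
n^{1+o(1)}+\sum_{t<r}\big(1+n(\kappa\lambda)^{-t}\big)m^{t+1}n^{o(1)}=n^{1+o(1)}.
\]

\textbf{Growing the list.} The list $\mathcal C$ has at most $2m^r(1+\Delta^2)^k=n^{1+o(1)}$ elements, which bounds the cost of the remaining steps. Let $Y_t$ be the set of $u\notin\cE$ for which $(u,u)$ appears in generations $0,\dots,t$. By~\eqref{eq:children}, every vertex of $Y_t$ has at least $\eta\lambda$ neighbors in $Y_{t+1}\supseteq Y_t$. Lemma~\ref{lem:exp}(a) gives $|Y_t|\ge\min\{\kappa n,(\kappa\lambda)^t\}$, so $|Y_r|\ge\kappa n$.

Apply Lemma~\ref{lem:spread}, with $J_t$ the set of vertices within $G_\cap$-distance $t$ of $Y_r$. It shows that $\mathcal C$ contains $n-o(n)$ true pairs after step~4. All but $|\cE|$ of them lie in $\Gamma$.

Every false pair in $\Gamma$ meets $\cE$. The output therefore contains at most $2|\cE|$ false pairs, and each of them blocks at most two true pairs. By maximality, the output contains $n-o(n)$ true pairs.
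\end{proof}

\section{Proof of Theorem~\ref{thm:complete}: exact graph matching}\label{sec:complete}

\begin{proof}
Adding or deleting a pair changes at most $\Delta^2$ witness counts, which gives the running time.

\textbf{(a)} Suppose that a core $\pi$ is wrong on a set $W$ of $w\ge1$ vertices. There are at most $n^{2w}$ choices of $\pi|_W$. Fix one, and extend it to an injection $\bar\pi$ by fixing every vertex outside $W\cup\pi(W)$. This extension agrees with $\pi$ on the domain of $\pi$.

Call a pair $e$ in the domain of $\bar\pi$ a \emph{slot} if it meets $W$. There are at most $wn$ slots. Since each vertex of $W$ has $20$ witnesses, at least $10w$ slots satisfy $e\in G$ and $\bar\pi(e)\in G$. At most $w/2$ slots have $\bar\pi(e)=e$, because their endpoints must be swapped. For any other slot, the set $\{e,\bar\pi(e)\}$ meets at most two other sets of this form. We can therefore select $3w$ of these slots whose sets are pairwise disjoint. The probability that this happens for some $\pi|_W$ is at most
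\[
\sum_{w\ge1}n^{2w}\binom{wn}{3w}\Big(\frac{\bar Q\lambda}n\Big)^{6w}\le\sum_{w\ge1}\Big(\frac{(\bar Q\lambda)^6}n\Big)^w=o(1).
\]

Next, suppose that $\pi$ contains $n-o(n)$ true pairs. Let $S$ consist of the vertices that are not correctly matched or have $G_\cap$-degree less than $2m$. Then $|S|=o(n)$ by Lemma~\ref{lem:nice}(b). Take $\bar S$ from Lemma~\ref{lem:exp}(b) with $\zeta=\eta$. Every vertex outside $\bar S$ has at least $2m-m/10\ge20$ neighbors in $G_\cap$ outside $\bar S$. So none of these $n-o(n)$ true pairs is ever deleted.

\textbf{(b)} As long as all matched pairs are true, three witnesses for $(i,j)$ are three common neighbors of $i$ and $j$ in $G$. Lemma~\ref{lem:nice}(a) then forces $i=j$. When the process stops, each unmatched vertex has at most two $G_\cap$-neighbors in $I$. Lemma~\ref{lem:spread} with $J_0=\dots=J_k=I$ gives $|I|=n-o(n)$.

\textbf{(c)} By~\eqref{eq:chernoff} and a union bound, there is a constant $\zeta>0$ such that $G_\cap$ has minimum degree at least $\zeta\lambda+2$ with high probability. Every vertex of $U=[n]\setminus I$ then has at least $\zeta\lambda$ neighbors in $U$. Since $|U|=o(n)$, Lemma~\ref{lem:exp}(a) with $S=T=U$ shows that $U=\emptyset$.
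\end{proof}

\section{Proof of Theorem~\ref{thm:comm}: exact community recovery}\label{sec:comm}

Write the colors as $\pm1$, and let $\iota$ be the sign of $a-b$. Run Algorithm~\ref{alg:main} to obtain $\pi_*|_I$, and put $U=[n]\setminus I$. Form the graph $H$ consisting of $G_1$ and the edges of $G_2$ inside $I$. Start from either coloring of $G_1$ produced by Lemma~\ref{lem:labels}. Since the model is invariant under a global flip, the proof of that lemma shows that this coloring has $o(n)$ errors up to a flip. Then perform $\lceil\log_2n\rceil$ rounds of the simultaneous update
\[
\wh\sigma(v)\leftarrow\operatorname{sign}\Big(\iota\sum_{u\sim_Hv}\wh\sigma(u)\Big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
For a graph $F$, write $\maj_F(v)=\iota\,\sigma_*(v)\sum_{u\sim_Fv}\sigma_*(u)$. For a small constant $\zeta>0$, let $\Lambda$ be the set of vertices with $G_\cap$-degree at most $\zeta\log n$.

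\textbf{Margins.} Put $\vartheta=\frac12|\log(a/b)|$ and let $\vartheta'>0$. Given $\sigma_*(v)$, the other vertices contribute independently, so
\begin{align*}
\EE e^{-\vartheta\maj_{G_\cup}(v)}&=n^{-(1-(1-s)^2)D_++o(1)},\\
\EE e^{-\vartheta\maj_{G_1\setminus G_\cap}(v)-\vartheta'\deg_{G_\cap}(v)}&=n^{-s(1-s)D_+-(1-e^{-\vartheta'})s^2(a+b)/2+o(1)}.
\end{align*}
Choose $\vartheta'$ large and then $\zeta$ small. By~\eqref{eq:GRS}, Markov's inequality, and a union bound, with high probability
\begin{equation}\label{eq:margins}
\maj_{G_\cup}(v)\ge4\zeta\log n\ \text{ for all }v,\qquad\maj_{G_1\setminus G_\cap}(v)\ge4\zeta\log n\ \text{ for all }v\in\Lambda .
\end{equation}

\textbf{Unmatched vertices.} Put $c=s^2\min\{a,b\}/2$ and fix an integer $K>1/c$. Fix distinct vertices $v,u_1,\dots,u_K$ and condition on the colors. The numbers of $G_\cap$-edges from the $u_l$ to the other $n-K-1$ vertices are independent. For small $\zeta$, each is at most $\zeta\log n$ with probability at most $n^{-c}$, by~\eqref{eq:chernoff}. Since $n^{K+1}(\bar Q\log n/n)^Kn^{-cK}\to0$, with high probability every vertex has fewer than $K$ neighbors in $\Lambda$.

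By Theorem~\ref{thm:complete}(b), every vertex of $U\setminus\Lambda$ now has at least $\zeta\log n-2-K\ge\frac\zeta2\log n$ neighbors in $U\setminus\Lambda$. As $|U|=o(n)$, Lemma~\ref{lem:exp}(a) implies that $U\subseteq\Lambda$.

At a vertex of $I$, the graphs $H$ and $G_\cup$ differ in fewer than $K$ edges. At a vertex of $U$, the graph $H$ agrees with $G_1$, which differs from $G_1\setminus G_\cap$ in at most $\zeta\log n$ edges there. Thus~\eqref{eq:margins} gives $\maj_H(v)\ge3\zeta\log n$ for every $v$.

\textbf{Contraction.} Let $M_t$ be the set of errors after $t$ rounds, relative to the appropriate global flip. Each mislabeled neighbor lowers a margin by at most $2$. Hence every vertex of $M_{t+1}$ has at least $\zeta\log n$ neighbors in $M_t$.

Suppose that $|M_t|=o(n)$ and $|M_{t+1}|>|M_t|/2$. Choose $S\subseteq M_{t+1}$ of size $\lfloor|M_t|/2\rfloor+1$. Then $T=S\cup M_t$ satisfies $|T|\le3|S|=o(n)$, contradicting Lemma~\ref{lem:exp}(a). So the number of errors at least halves in each round, and none remain at the end. The rounds take time $n^{1+o(1)}$ in total.
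\end{proof}

\section{Proof of Theorem~\ref{thm:lower}: the low-degree lower bound}\label{sec:lower}

By relabeling $G_2$ we may assume that $\sigma'=\sigma$. Under $\PP_1$, the permutation $\pi_*$ is then uniform on the group $\Pi$ of color-preserving permutations, and it is independent of $(G_1,G_2')$. We ignore the pairs whose edge probability is zero. Let $D=\lfloor n^{c/\log\lambda}\rfloor$, where $c$ is small enough that $D\le n^{1/4}$.

For a pair $e$ with parent edge probability $q_e$, put $\phi_e(F)=(\one_{e\in F}-sq_e)/\sqrt{sq_e(1-sq_e)}$. For a set $S$ of pairs, put $\phi_S=\prod_{e\in S}\phi_e$. The products $\phi_S(G_1)\phi_{S'}(G_2)$ are orthonormal under $\PP_0$. Also
\[
\rho_e:=\EE_1[\phi_e(G_1)\phi_e(G_2')]=\frac{s(1-q_e)}{1-sq_e}\in[0,s],
\]
and we write $\rho_S=\prod_{e\in S}\rho_e$.

Set $\theta=4\log(2eC_2\lambda)/\log n$, with $C_2\geq1$ specified below. Let $v(S)$ be the number of vertices covered by $S$. Call $S$ \emph{dense} if $|S|>(1+\theta)v(S)$. Let $g(S)=1$ if $S$ has no dense subset, and $g(S)=0$ otherwise.

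\subsection{Removing dense subgraphs}

\begin{lemma}\label{lem:reweight}
There is a function $u$ of $(G_1,G_2')$ with $\EE_1u=1$ and $\Var_1u=O(n^{-1/4})$ such that
\[
\EE_1[u\,\phi_S(G_1)\phi_{S'}(G_2')]=\one_{S=S'}\,g(S)\rho_S\qquad\text{whenever }|S|,|S'|\le D .
\]
\end{lemma}

\begin{proof}
Let $P_e$ be the law of $(\one_{e\in G_1},\one_{e\in G_2'})$, and let $P_e^0$ be the product of its marginals. As $s<1$, all four atoms of $P_e$ have mass $\Omega(q_e)$. At each atom, $|P_e-P_e^0|\le q_e$. Define $\chi_e=1-P_e^0/P_e$, evaluated at these two indicators. Then
\[
\EE_1\chi_e=\EE_1[\chi_e\phi_e(G_1)]=\EE_1[\chi_e\phi_e(G_2')]=0,\qquad\EE_1[\chi_e\phi_e(G_1)\phi_e(G_2')]=\rho_e,
\]
and $\EE_1\chi_e^2=O(q_e)$. Choose $C_2\ge1$ so that $4\EE_1\chi_e^2\le2C_2\lambda/(en)$ for all pairs, where the $e$ in the denominator is Euler's number. Put
\[
w(R)=\sum_{T\subseteq R}(-1)^{|R\setminus T|}g(T),\qquad u=\sum_{|R|\le D}w(R)\prod_{e\in R}\chi_e .
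\]
Distinct pairs are independent. Hence the term indexed by $R$ contributes to $\EE_1[u\phi_S(G_1)\phi_{S'}(G_2')]$ only if $R\subseteq S=S'$, and then it contributes $w(R)\rho_S$. M\"obius inversion gives $\sum_{R\subseteq S}w(R)=g(S)$. This proves the identity, and $S=S'=\emptyset$ gives $\EE_1u=1$.

We next show that every nonempty $R$ with $w(R)\ne0$ is dense. Suppose that some $e\in R$ belongs to no minimal dense subset of $R$. Then $g(T\cup\{e\})=g(T)$ for all $T\subseteq R$, so $w(R)=0$. We may therefore assume that $R$ is a union of minimal dense sets. The function $\psi(S)=|S|-(1+\theta)v(S)$ satisfies
\[
\psi(S\cup T)\ge\psi(S)+\psi(T)-\psi(S\cap T).
\]
If $T$ is minimal dense and $T\not\subseteq S$, then $\psi(S\cap T)\le0<\psi(T)$, so $\psi(S\cup T)>\psi(S)$. Adding the minimal dense sets one at a time shows that $\psi(R)>0$.

The products $\prod_{e\in R}\chi_e$ are orthogonal, and $|w(R)|\le2^{|R|}$. For $j\geq v$, at most $(en/v)^v(ev/2)^j$ sets of $j$ pairs cover exactly $v$ vertices. Therefore
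\[
\Var_1u\le\sum_{v\ge1}\ \sum_{(1+\theta)v<j\le D}(eC_2\lambda)^v\Big(\frac{C_2\lambda v}n\Big)^{j-v}.
\]
Here $C_2\lambda v/n\le n^{-1/2}$ and $j-v>\theta v$. So each summand is at most
\[
(eC_2\lambda n^{-\theta/4})^v\,n^{-(j-v)/4}=2^{-v}n^{-(j-v)/4},
\]
and the sum is $O(n^{-1/4})$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Subtracting a constant, assume that $\EE_0f=0$. Write $f=\sum_{S,S'}\wh f(S,S')\phi_S(G_1)\phi_{S'}(G_2)$, where $|S|+|S'|\le D$, so that $\sum\wh f(S,S')^2=\Var_0f$. The orbits $O$ of edge sets under $\Pi$ are isomorphism classes of colored graphs without isolated vertices. The quantities $g(S)$, $\rho_S$, and $|S|$ are constant on each orbit, and we denote them by $g(O)$, $\rho_O$, and $e(O)$. For $S\in O$, the set $\pi_*(S)$ is uniform on $O$. By Lemma~\ref{lem:reweight} and two applications of the Cauchy--Schwarz inequality,
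\begin{equation}\label{eq:orbits}
|\EE_1[uf]|=\Big|\sum_O\frac{g(O)\rho_O}{|O|}\sum_{S,S'\in O}\wh f(S,S')\Big|\le\Big(\sum_{e(O)\le D}g(O)s^{2e(O)}\Big)^{1/2}\sqrt{\Var_0f}.
\end{equation}

Let $\mathcal K$ be the set of isomorphism classes of connected colored graphs that have between $1$ and $D$ edges, are not dense, and use only positive entries of $Q$. Splitting each graph into components gives
\[
\sum_{e(O)\le D}g(O)s^{2e(O)}\le\prod_{K\in\mathcal K}\frac1{1-s^{2e(K)}}\le\exp\Big(\frac1{1-s^2}\sum_{K\in\mathcal K}s^{2e(K)}\Big).
\]
A member of $\mathcal K$ with $v\le D+1$ vertices consists of an admissible spanning tree and at most $\theta v+1$ further edges. The number of such members is thus at most $v^{2\theta v+2}\sum_\beta t_\beta(v-1)$.

Fix $\xi>1$ with $\xi s^2<\alpha(Q)$. Since $\theta\log(D+1)=O(c)+o(1)$, choosing $c$ small ensures that $(D+1)^{2\theta}\le\xi$. Then
\[
\sum_{K\in\mathcal K}s^{2e(K)}\le\sum_\beta\sum_{v\ge2}t_\beta(v-1)\,v^2\xi^vs^{2(v-1)},
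\]
which is a finite constant by the definition of $\alpha(Q)$. So~\eqref{eq:orbits} is at most $C\sqrt{\Var_0f}$. Finally,
\[
|\EE_1f-\EE_1[uf]|\le\sqrt{\Var_1u}\,\sqrt{\Var_1f}\le Cn^{-1/8}\sqrt{\Var_1f}.\qedhere
\]
\end{proof}

\subsection{Matching implies detection}\label{sec:reduction}

Assume~\eqref{eq:lambda}, and suppose that a polynomial-time algorithm returns $n-o(n)$ true pairs with high probability. Run it up to its time bound, and declare the graphs correlated if the core of its output has at least $n/2$ pairs. By Theorem~\ref{thm:complete}(a), whose proof places no lower bound on the constant $s>0$, this test accepts with high probability under $\PP_1$ for typical colorings.

If the test accepts, then some permutation aligns at least $5n$ edges of the two graphs. Under $\PP_0$ this has probability at most
\[
n!\binom{\binom n2}{5n}\Big(\frac{\bar Q\lambda}n\Big)^{10n}\le\Big(\frac{(\bar Q\lambda)^{10}}{n^4}\Big)^n=o(1).
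\]
Thus hardness of the detection problem in Theorem~\ref{thm:lower} implies hardness of almost exact matching.

\end{document}
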